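\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=cyan]{hyperref}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\uf}{\underline{f}}
\newcommand{\ug}{\underline{g}}
\newcommand{\ux}{\underline{x}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
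\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\HT}{\operatorname{ht}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Tag}[1]{\href{https://stacks.math.columbia.edu/tag/#1}{\texttt{#1}}}
\newcommand{\citestacks}[1]{\cite[Tag \Tag{#1}]{stacks}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Discu}[Thm]{Discussion}
\theoremstyle{remark}
\newtheorem{Ques}[Thm]{Question}

\title[$(S_2)$-ifications and local lifting]{$(S_2)$-ifications and local lifting through complete local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Lyu's paper on semi-Nagata rings and the lifting problem.
The first characterizes the Noetherian rings over which every finite domain has a finite $(S_2)$-ification.
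We obtain it by repairing one prime at a time.
The second says that, for a semilocal $I$-adically complete ring $R$, having $(S_k)$, Cohen--Macaulay, Gorenstein, or lci formal fibers passes from $R/I$ to $R$, as does being a quotient of a Cohen--Macaulay ring.
We derive it from an elementary criterion for an ideal of the completion of $R$ to be extended from $R$, without induction on dimension and without cotangent complexes.
\end{abstract}

\maketitle

Local and semilocal rings are understood to be Noetherian.
The completion of a semilocal ring $R$ along its Jacobson radical is $R^\wedge$, and $R_\fp^\wedge$ means $(R_\fp)^\wedge$.
Given a ring map $A\to B$ and an ideal $J$ of $B$, the preimage of $J$ is written $J\cap A$.
The complement of $V(J)$ is $D(J)$, and $\cO(U)$ is the ring of functions on a scheme $U$.

The letter $\bP$ stands for one of the properties ``$(S_k)$'' $(k\geq 0)$, ``Cohen--Macaulay,'' ``Gorenstein,'' and ``lci'' (locally a complete intersection).
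The $\bP$-locus of a Noetherian ring $R$ consists of the primes $\fp$ for which $R_\fp$ is $\bP$.
We say $R$ \emph{has $\bP$ formal fibers} if all fibers of $R_\fp\to R_\fp^\wedge$ are $\bP$ for every $\fp$.
A Noetherian domain $B$ is \emph{generically $(S_2)$} if $B_f$ is $(S_2)$ for some $f\neq 0$.

\section{Introduction}

Both theorems treated here grew out of a problem of Grothendieck.

\begin{Ques}[cf. {\cite[7.4.8]{EGA}}]
Which properties pass from $R/I$ to $R$ whenever $R$ is an $I$-adically complete Noetherian ring?
\end{Ques}

The Nagata property does \cite{Marot}.
So does quasi-excellence, by Rotthaus \cite{Rotthaus} for semilocal rings and by Gabber \cite{KS} in general.
For semilocal rings, Rotthaus' method was extended to other properties of formal fibers in \cite{Nishimura,BI,Murayama}, always in the presence of geometrically reduced formal fibers.
Lyu \cite{Lyu} treated properties that do not imply reducedness, and studied an $(S_2)$ analogue of Nagata rings.
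More recently, Ikeda \cite{Ikeda} lifted the openness of Cohen--Macaulay loci, for rings already known to have Cohen--Macaulay formal fibers.
Our purpose is to give simpler proofs of the main theorem of each of the two parts of \cite{Lyu}, in full generality.\\

Sections \ref{sec:bad} and \ref{sec:semiNagata} concern $(S_2)$-ifications.
A \emph{finite $(S_2)$-ification} of a Noetherian domain $B$ is an $(S_2)$ domain $C\supseteq B$, finite over $B$, with $C_\fp=B_\fp$ for every height one prime $\fp$ of $B$.
Lyu calls a Noetherian ring $R$ \emph{semi-Nagata} when each domain finite over $R$ has one.

\begin{Thm}[{\cite[Theorem 1.2]{Lyu}}]\label{thm:A}
The following hold for every Noetherian ring $R$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{A:semilocal} For semilocal $R$, being semi-Nagata is equivalent to having $(S_1)$ formal fibers.
\item\label{A:eft} The semi-Nagata property passes from $R$ to $R$-algebras essentially of finite type.
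\item\label{A:criterion} $R$ is semi-Nagata exactly when it has $(S_1)$ formal fibers and $R/\fp$ is generically $(S_2)$ for all primes $\fp$.
\item\label{A:weak} $R$ is semi-Nagata exactly when each domain $B$ finite over $R$ is contained in an $(S_2)$ domain finite over $B$.
\end{enumerate}
\end{Thm}

By \ref{A:weak}, Nagata domains have finite $(S_2)$-ifications.

The proof in \cite[\S\S2--7]{Lyu} develops a theory of the possibly non-Noetherian rings between a domain and its normalization, and then eliminates certain obstructions in the completion.
We need neither step.
Instead we return to \v{C}esnavi\v{c}ius' construction \cite[2.11--2.14]{Ces}, made for rings with $(S_2)$ formal fibers: localize, complete, and split off the components of dimension one.
The observation is that $(S_1)$ formal fibers suffice.
The completed ring need not become $(S_2)$, because only its depth and dimension at maximal ideals have to be carried back.\\

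Sections \ref{sec:descent}--\ref{sec:lifting} concern lifting.

\begin{Thm}[{\cite[Theorem 1.8]{Lyu}}]\label{thm:B}
Let $R$ be a semilocal ring, complete with respect to an ideal $I$.
\begin{enumerate}[label=$(\roman*)$]
\item\label{B:fibers} Let $\bP$ be $(S_k)$ for some $k\geq0$, Cohen--Macaulay, Gorenstein, or lci.
If $R/I$ has $\bP$ formal fibers, then $R$ has $\bP$ formal fibers.
\item\label{B:quotient} If some Cohen--Macaulay ring surjects onto $R/I$, then some Cohen--Macaulay ring surjects onto $R$.
\end{enumerate}
\end{Thm}

We keep the plan of Rotthaus and Nishimura: for a domain $R$, show that an ideal defining the non-$\bP$-locus of $R^\wedge$ contains a nonzero element of $R$.
We also keep Lyu's idea of using functorial ideals that need not be radical.
There are three simplifications.

First, the argument of \cite[\S9]{Lyu} compares $R^\wedge$ with the $I$-adic completions of the rings $R_\fp$, whose formal fibers must be controlled by induction on dimension.
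We show that the complete local rings $R_\fp^\wedge$ suffice (Theorem \ref{thm:descent}).
The induction disappears, and ideals have to be assigned only to complete local rings.

Second, \cite{Lyu} lifts $(S_1)$, then $(S_2)$, then the remaining properties, with different ideals at each stage and an $(S_2)$-ification before the last.
Here one formula serves all $(S_k)$ (\S\ref{sec:Sk}), and Theorem \ref{thm:B}\ref{B:fibers} needs no auxiliary property and no $(S_2)$-ification.

Third, the lci case of \cite[\S12]{Lyu} rests on the cotangent complex over $\bZ$, a rigidity theorem of Briggs and Iyengar, and Fitting invariants of non-finite modules.
We use one finite module, the first Koszul homology of a Cohen presentation.
The same recipe, applied to the cohomology of a dualizing complex, settles the Gorenstein case (\S\ref{sec:Gorlci}).

Apart from standard commutative algebra, recalled in \S\ref{sec:recall}, we quote the existence of Cohen factorizations and Gulliksen's criterion for regular sequences.
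For Theorem \ref{thm:B}\ref{B:quotient} we also quote Kawasaki's description of the quotients of Cohen--Macaulay rings.
No result of \cite{Lyu} or \cite{LyuDual} is assumed.

\section{Flat maps and complete local rings}\label{sec:recall}

The facts in the first discussion will often be used without comment.

\begin{Discu}\label{discu:flat}
Let $A\to B$ be a flat map of Noetherian rings, and let $Q\in\Spec(B)$ lie above $\fp$.
The dimension of $B_Q$ is the sum of those of $A_\fp$ and $B_Q/\fp B_Q$, and likewise for depth.
For an ideal $\fa$ of $A$, the set $\Ass(B/\fa B)$ consists of the associated points of the fibers above $\Ass(A/\fa)$.
If $B_Q$ is $\bP$, so is $A_\fp$.
If all fibers are $\bP$, then the $\bP$-locus of $B$ is the preimage of that of $A$.
See \cite[Theorem 15.1 and \S23]{Mat}, and \cite{Avramov} for lci.

A semilocal ring $R$ has $\bP$ formal fibers once the fibers of $R\to R^\wedge$ are $\bP$ \citestacks{0BIU}.
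Having $\bP$ formal fibers passes to algebras essentially of finite type \citestacks{0BIV}.
Algebras essentially of finite type over a complete local ring are excellent, so they have regular formal fibers and open $(S_k)$ and Cohen--Macaulay loci \cite[7.8.3]{EGA}.
\end{Discu}

\begin{Discu}\label{discu:duality}
For a complete local ring $(A,\fm)$ put $\fa_i(A)=\Ann_A H^i_\fm(A)$.
Then for every prime $\fp$,
\begin{equation}\label{eq:duality}
\fp\supseteq\fa_i(A)\quad\Longleftrightarrow\quad H^{i-\dim A/\fp}_{\fp A_\fp}(A_\fp)\neq0 .
\end{equation}
Indeed, write $A$ as a quotient of a regular local ring $S$ of dimension $n$, and let $M=\Ext_S^{n-i}(A,S)$.
By local duality, $H^i_\fm(A)$ is the Matlis dual of $M$, and the module on the right of \eqref{eq:duality} is the Matlis dual of $M_\fp$.
\end{Discu}

\begin{Discu}\label{discu:Cohen}
A \emph{presentation} of a complete local ring $A$ is a surjection $S\to A$ from a complete regular local ring.
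Fix one, and let $A\to B$ be a local map to a complete local ring.
By the existence of Cohen factorizations \cite[Theorem 1.1]{AFH}, the composite $S\to B$ factors as $S\to T\to B$, where $T\to B$ is a presentation and $S\to T$ is flat and local with regular closed fiber $\overline T=T/\fm_ST$.
\end{Discu}

\section{Removing bad primes}\label{sec:bad}

\begin{Discu}\label{discu:bad}
Call a prime $\fq$ of a Noetherian ring $B$ \emph{bad} if $\depth B_\fq\leq1<\dim B_\fq$.
This depends only on $B_\fq^\wedge$.
A domain is $(S_2)$ if and only if it has no bad primes.
If $B_f$ is $(S_2)$ for a nonzerodivisor $f$, then every bad prime contains $f$ and hence lies in $\Ass(B/fB)$.
In that case there are only finitely many bad primes.
\end{Discu}

The construction in the next lemma is that of \cite[proof of Lemma 2.11]{Ces}.
It also occurs, for another purpose, in \cite[\S11]{Lyu}.

\begin{Lem}\label{lem:complete}
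Let $(A,\fm)$ be a complete local $(S_1)$ ring of positive dimension.
Then $\cO(D(\fm))$ has a finite $A$-subalgebra with no bad maximal ideal.
\end{Lem}
\begin{proof}
The zero ideal of $A$ has no embedded components.
Let $A_1$ (resp. $A_2$) be the quotient of $A$ by the intersection of its primary components of dimension $1$ (resp. at least $2$); one of these rings may be zero.
Write $U_i=D(\fm A_i)$.
The map $A\to A_1\times A_2$ is injective with cokernel supported at $\fm$, so $\cO(D(\fm))=\cO(U_1)\times\cO(U_2)$.

The ring $A_2$ has no associated prime of dimension $\leq1$.
By \eqref{eq:duality}, the Artinian module $H^1_\fm(A_2)$ is therefore killed by a power of $\fm$, and so has finite length.
The exact sequence
\[
0\to A_2\to\cO(U_2)\to H^1_\fm(A_2)\to0
\]
shows that $\cO(U_2)$ is finite over $A$.
Since $H^0_\fm$ and $H^1_\fm$ vanish on $\cO(U_2)$, this ring has depth at least $2$ at each maximal ideal.
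As $\dim A_1\leq 1$, the subalgebra $A_1\times\cO(U_2)$ is as required.
\end{proof}

\begin{Lem}\label{lem:repair}
Let $B\subseteq C$ be a finite inclusion of Noetherian domains with $(S_1)$ formal fibers, and let $\fp$ be a nonzero prime of $B$.
Then there is a finite $C$-subalgebra $C'$ of $\Frac(C)$ that agrees with $C$ over $D(\fp)$ and has no bad prime above $\fp$.
\end{Lem}
\begin{proof}
The ring $C_\fp$ is semilocal, and $A=(C_\fp)^\wedge$ is its $\fp$-adic completion.
It is a product of complete local $(S_1)$ rings of positive dimension.
Put $T=\cO(D(\fp C))\subseteq\Frac(C)$.
Flat base change gives $T\otimes_CA=\cO(D(\fp A))$.
By Lemma \ref{lem:complete}, applied to each factor, this ring has a finite $A$-subalgebra $A'$ with no bad maximal ideal.

Every element of $T/C$ is killed by a power of $\fp$, so the map
\[
T_\fp/C_\fp\longrightarrow (T/C)\otimes_CA=(T\otimes_CA)/A
\]
is bijective.
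Hence the preimage $E\subseteq T_\fp$ of $A'$ is a subring with $E/C_\fp\cong A'/A$, a module of finite length.
Thus $E$ is finite over $C_\fp$, and $E^\wedge=E\otimes_{C_\fp}A\to A'$ is an isomorphism by the five lemma.
In particular $E$ has no bad maximal ideal.

Choose finitely many generators of the $C_\fp$-module $E$.
After multiplication by an element of $B\setminus\fp$, they lie in $T$ and are integral over $C$.
The $C$-algebra $C'$ they generate is finite, is contained in $T$, and satisfies $C'_\fp=E$.
\end{proof}

\begin{Thm}\label{thm:S2ify}
Let $B$ be a Noetherian domain that is generically $(S_2)$ and has $(S_1)$ formal fibers.
Then $B$ has a finite $(S_2)$-ification that agrees with $B$ over the $(S_2)$-locus of $B$.
\end{Thm}
\begin{proof}
Let $\cF$ be the set of finite $B$-subalgebras $C$ of $\Frac(B)$ such that $C_\fp=B_\fp$ whenever $B_\fp$ is $(S_2)$; this includes all $\fp$ of height one.
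Each $C\in\cF$ is generically $(S_2)$, so it has finitely many bad primes.
Let $Z(C)$ be the closure of the set of their images in $\Spec(B)$.
Choose $C\in\cF$ with $Z(C)$ minimal.
We must show $Z(C)=\emptyset$.

Otherwise, let $\fp$ be a minimal element of $Z(C)$.
It lies below a bad prime, so $B_\fp$ is not $(S_2)$, and $V(\fp)$ misses the $(S_2)$-locus of $B$.
The ring $C'$ of Lemma \ref{lem:repair} therefore belongs to $\cF$.
A bad prime of $C'$ either lies above a prime strictly containing $\fp$, or lies above $D(\fp)$ and corresponds to a bad prime of $C$.
In both cases its image is in $Z(C)\setminus\{\fp\}$.
There are finitely many such images and none is contained in $\fp$, so $Z(C')\subseteq Z(C)\setminus\{\fp\}$.
This contradicts the choice of $C$.
\end{proof}

\section{Characterizing semi-Nagata rings}\label{sec:semiNagata}

\begin{Lem}\label{lem:generic}
Let $B$ be a Noetherian domain.
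\begin{enumerate}[label=$(\roman*)$]
\item\label{gen:finite} A domain $C\supseteq B$ finite over $B$ is generically $(S_2)$ if and only if $B$ is.
\item\label{gen:eft} If $B$ is generically $(S_2)$, so is every domain $C\supseteq B$ essentially of finite type over $B$.
\item\label{gen:semilocal} If $B$ is semilocal and $B^\wedge$ is $(S_1)$, then $B$ is generically $(S_2)$.
\end{enumerate}
\end{Lem}
\begin{proof}
In \ref{gen:finite}, every nonzero element of $C$ divides a nonzero element of $B$, and $B\to C$ becomes free after inverting a nonzero element of $B$.
Its fibers are Artinian, so Discussion \ref{discu:flat} applies.

In \ref{gen:eft} we may assume $C$ is of finite type.
After inverting a nonzero element of $B$, the ring $B$ is $(S_2)$ and, by Noether normalization, $C$ is a finite extension of a polynomial ring over $B$.
Now use \ref{gen:finite}.

In \ref{gen:semilocal}, the $(S_2)$-locus of $B^\wedge$ is open and contains $\Ass(B^\wedge)$, so it contains $D(g)$ for a nonzerodivisor $g$.
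Thus $B^\wedge$ has finitely many bad primes.
If $\fq$ is a bad prime of $B$, any minimal prime of $\fq B^\wedge$ is a bad prime above $\fq$.
So $B$ has finitely many bad primes, and we invert a nonzero element of their product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Consider the following conditions on $R$.
\begin{enumerate}[label=(\alph*)]
\item\label{c:a} $R$ is semi-Nagata.
\item\label{c:b} Every domain finite over $R$ has a finite extension that is an $(S_2)$ domain.
\item\label{c:c} $R$ has $(S_1)$ formal fibers, and every $R/\fp$ is generically $(S_2)$.
\end{enumerate}
Condition \ref{c:c} passes to algebras essentially of finite type, by Lemma \ref{lem:generic}\ref{gen:eft}.
For semilocal $R$ its second half follows from its first, by Lemma \ref{lem:generic}\ref{gen:semilocal}.
So all four assertions follow once the three conditions are shown to be equivalent.
Theorem \ref{thm:S2ify} shows that \ref{c:c} implies \ref{c:a}, and \ref{c:a} implies \ref{c:b} by definition.

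Assume \ref{c:b}.
Every $R/\fp$ is generically $(S_2)$ by Lemma \ref{lem:generic}\ref{gen:finite}.
For the formal fibers we use the same induction as \cite[\S7]{Lyu}.
The condition that every $R/\fp$ has a finite extension that is an $(S_2)$ domain passes to quotients and localizations.
So we may assume $R$ is local and consider only the fibers of $R\to R^\wedge$.
By Noetherian induction we may assume that $R$ is a domain, not a field, and that all fibers except possibly the generic one are $(S_1)$.
Let $C\supseteq R$ be a finite $(S_2)$ domain.
The non-generic fibers of $C\to C^\wedge=C\otimes_RR^\wedge$ are $(S_1)$, since they arise from those of $R\to R^\wedge$ by finite field extensions.

Let $P\in\Ass(C^\wedge)$, and let $x$ be a nonzero nonunit of $R$, so that $x\notin P$.
Choose $Q$ minimal over $P+xC^\wedge$ and put $\fq=Q\cap C\neq0$.
Then $\depth (C^\wedge)_Q\leq\HT(Q/P)=1$ \cite[Theorem 17.2]{Mat}.
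Hence $C_\fq$ has depth $1$ and the fiber has depth $0$ at $Q$.
These rings are $(S_2)$ and $(S_1)$, so their dimensions are $1$ and $0$.
Thus $\HT(Q)=1$ and $P$ is minimal, which proves that $C^\wedge$ is $(S_1)$.
Finally, $C^\wedge\otimes_R\Frac(R)$ is free of positive rank over the generic fiber $R^\wedge\otimes_R\Frac(R)$, so the latter is $(S_1)$.
\end{proof}

\section{Descending ideals from the completion}\label{sec:descent}

The next theorem replaces the induction in the Rotthaus--Nishimura argument.
A primary ideal contains a power of its radical, so it can be tested in a completed local ring.
The passage to the limit at the end of the proof is due to Rotthaus \cite[Lemma 2]{Rotthaus}.

\begin{Thm}\label{thm:descent}
Let $R$ be a semilocal ring, $I$ an ideal of $R$, and $J$ an ideal of $B=R^\wedge$.
Suppose that
\begin{enumerate}
\item\label{d:complete} $R$ is complete with respect to $I$;
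\item\label{d:local} for each $\fp\in V(I)$ there is an ideal $J(\fp)$ of $R_\fp^\wedge$ such that $J(\fp)B_Q^\wedge=JB_Q^\wedge$ for all primes $Q$ of $B$ above $\fp$.
\end{enumerate}
Then $J=(J\cap R)B$.
\end{Thm}
\begin{proof}
We first show that $J_n=J+I^nB$ is extended from $R$ for each $n\geq1$.
Let $N$ be a primary component of $J_n$.
Put $\fp=\sqrt N\cap R\in V(I)$ and choose $e$ with $\fp^eB\subseteq N$.
The ideal
\[
J(\fp)+(I^n+\fp^e)R_\fp^\wedge
\]
contains a power of the maximal ideal of $R^\wedge_\fp$.
So it is generated by its preimage $\fq$ in $R$, and $\Ass(R/\fq)\subseteq\{\fp\}$.
By \eqref{d:local} and the faithful flatness of $B_Q\to B_Q^\wedge$,
\[
\fq B_Q=(J_n+\fp^eB)B_Q\qquad\text{for all $Q$ above $\fp$.}
\]
Taking $Q=\sqrt N$ gives $\fq B\subseteq NB_Q\cap B=N$.
Letting $Q$ run through $\Ass(B/\fq B)$, whose members lie above $\fp$ by flatness, gives $J_n\subseteq\fq B$.

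Thus $J_n\subseteq \fq B\subseteq N$.
Intersecting over the finitely many components $N$, we see that $J_n$ is a finite intersection of extended ideals.
By flatness it is extended, so $J_n=\fa_nB$ with $\fa_n=J_n\cap R$.

Faithful flatness gives $\fa_n=\fa_{n+1}+I^n$.
Starting from $x_n\in\fa_n$, we can therefore choose $x_m\in\fa_m$ for all $m>n$ with $x_{m+1}-x_m\in I^m$.
By \eqref{d:complete} this sequence has a limit $x$, and $x-x_m\in I^m$ for all $m\geq n$.
Hence $x$ lies in $\fa=\bigcap_m\fa_m$, and we conclude that $\fa_n=\fa+I^n$.
So $J+I^nB=\fa B+I^nB$ for all $n$.
As $IB$ is contained in the Jacobson radical of $B$, Krull's intersection theorem yields $J=\fa B$.
\end{proof}

The following is a version, for complete local rings only, of the strictly functorial assignments of \cite[\S9]{Lyu}.

\begin{Def}\label{def:assignment}
A \emph{$\bP$-assignment} is the choice of an ideal $\fc(A)$ in every complete local ring $A$, subject to three conditions.
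\begin{enumerate}[label=(\Roman*)]
\item\label{ax:locus} $\fc(A)\neq0$, and $D(\fc(A))$ is the $\bP$-locus of $A$.
\item\label{ax:localize} $\fc(A)A_\fp^\wedge=\fc(A_\fp^\wedge)$ for every prime $\fp$ of $A$.
\item\label{ax:flat} $\fc(A)B=\fc(B)$ for every flat local map $A\to B$ of complete local rings whose closed fiber is $\bP$.
\end{enumerate}
\end{Def}

\begin{Cor}\label{cor:lifting}
If a $\bP$-assignment exists, then Theorem \ref{thm:B}\ref{B:fibers} holds for $\bP$.
\end{Cor}
\begin{proof}
The hypotheses on $(R,I)$ pass to quotients of $R$.
So it suffices to show that the generic fiber of $R\to B=R^\wedge$ is $\bP$ when $R$ is a domain.
Consider the nonzero ideal $J=\prod_{\fm\in\Max(R)}\fc(R_\fm^\wedge)$ of $B$.

Let $Q\in\Spec(B)$ lie above $\fp\in V(I)$.
Then $B_Q/\fp B_Q$ is a local ring of a formal fiber of $R/I$, so it is $\bP$.
It is excellent, so its completion is $\bP$ as well.
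That completion is the closed fiber of the flat local map $R_\fp^\wedge\to B_Q^\wedge$.
By \ref{ax:localize} and \ref{ax:flat},
\[
JB_Q^\wedge=\fc(B_Q^\wedge)=\fc(R_\fp^\wedge)B_Q^\wedge .
\]
Theorem \ref{thm:descent} now shows that $J$ contains a nonzero $f\in R$.
By \ref{ax:locus} the ring $B_f$ is $\bP$, and the generic fiber is a localization of it.
\end{proof}

\section{An $(S_k)$-assignment}\label{sec:Sk}

Fix $k\geq1$.
For a complete local ring $A$, in the notation of Discussion \ref{discu:duality}, put
\[
\fb(A)=\fa_{\depth A}(A)+\fa_{\dim A}(A).
\]
The first summand alone is used in \cite[\S11]{Lyu}, for $k=1$, and for $k\geq3$ when $A$ is $(S_2)$.
Adding the second removes the need for equidimensionality.

\begin{Lem}\label{lem:b}
Let $(A,\fm)$ be a complete local ring.
\begin{enumerate}[label=$(\roman*)$]
\item\label{b:primary} If the $(S_k)$-locus of $A$ is $D(\fm)$, then $\fb(A)$ is $\fm$-primary.
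\item\label{b:flat} If $A\to B$ is a flat local map of complete local rings with Artinian closed fiber, then $\fb(A)B=\fb(B)$.
\end{enumerate}
\end{Lem}
\begin{proof}
In \ref{b:primary} we have $\depth A<\min\{k,\dim A\}$.
Both summands of $\fb(A)$ annihilate nonzero modules, so $\fb(A)\subseteq\fm$.
If $\fp\supseteq\fb(A)$, then by \eqref{eq:duality} the ring $A_\fp$ has nonzero local cohomology in two different degrees, one of which is less than $k$.
So $A_\fp$ has depth less than $k$ and is not Cohen--Macaulay.
It is therefore not $(S_k)$, and $\fp=\fm$.

In \ref{b:flat}, $A$ and $B$ have the same depth and dimension, so it suffices to prove $\fa_i(B)=\fa_i(A)B$.
We have $H^i_{\fm_B}(B)=H\otimes_AB$, where $H=H^i_\fm(A)$ is the increasing union of the finite modules $(0:_H\fm^n)$.
Let $J_n$ be their annihilators.
Then $\fa_i(A)=\bigcap_nJ_n$, and $\fa_i(B)=\bigcap_nJ_nB$ by flatness.
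Since $A$ is complete, Chevalley's lemma \cite[(30.1)]{Nagata} provides for each $s$ an $n$ with $J_n\subseteq\fa_i(A)+\fm^s$.
Hence $\fa_i(B)\subseteq\bigcap_s(\fa_i(A)B+\fm^sB)=\fa_i(A)B$.
The other inclusion is clear.
\end{proof}

The next lemma is a known case of Grothendieck's localization problem \cite{AF,Murayama}.
For completeness we prove it, using Cohen factorizations as Avramov and Foxby do.

\begin{Lem}\label{lem:localization}
Let $A\to B$ be a flat local map of complete local rings.
If the closed fiber $F$ is $(S_k)$, then so is every fiber.
\end{Lem}
\begin{proof}
We may assume $A$ is a domain and treat the generic fiber.
Given $P\in\Spec(B)$ above $0$ with $\depth B_P<k$, we must show that $B_P$ is Cohen--Macaulay.
Let $Q$ be minimal over $P+\fm_AB$.
Then $h=\HT(Q/P)\leq\dim A$ by Krull's height theorem.

Take $S\to T$ as in Discussion \ref{discu:Cohen}, write $A=S/\fp$ and $T'=T/\fp T$, and regard $P$ and $Q$ as primes of $T$.
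Since $T'$ and $B$ are flat over $A$, a minimal free resolution of $B_Q$ over $T'_Q$ reduces to one of $F_Q$ over the regular ring $\overline T_Q$.
Therefore
\[
\pd_{T'_P}B_P\leq\pd_{T'_Q}B_Q=\dim\overline T_Q-\depth F_Q.
\]
The ring $T'_P$ is the closed fiber of the flat map of regular local rings $S_\fp\to T_P$.
So it is Cohen--Macaulay, of dimension
\[
(\dim T_Q-h)-(\dim S-\dim A)=\dim\overline T_Q+\dim A-h .
\]
The Auslander--Buchsbaum formula now gives
\[
\depth B_P\geq\depth F_Q+\dim A-h .
\]
In particular $\depth F_Q<k$, so $F_Q$ is Cohen--Macaulay.
The right side then equals $\dim B_Q-h$, which is at least $\dim B_P$.
\end{proof}

We assemble the ideals $\fb$ along generic points, a device taken from \cite[\S10]{Lyu}.

\begin{Thm}\label{thm:Sk}
For a complete local ring $A$, let $\Sigma(A)$ be the finite set of generic points of its non-$(S_k)$-locus.
Then
\[
\fc(A)=\bigcap_{\fp\in\Sigma(A)}\bigl(\fb(A_\fp^\wedge)\cap A\bigr)
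\]
is an $(S_k)$-assignment, an empty intersection being $A$.
\end{Thm}
\begin{proof}
For $\fp\in\Sigma(A)$, the $(S_k)$-locus of $A_\fp^\wedge$ is its punctured spectrum, since $A$ is excellent.
By Lemma \ref{lem:b}\ref{b:primary}, $\fc(A)$ is thus the unique ideal such that
\begin{equation}\label{eq:characterize}
\Ass(A/\fc(A))=\Sigma(A),\qquad \fc(A)A_\fp^\wedge=\fb(A_\fp^\wedge)\ \text{ for }\fp\in\Sigma(A).
\end{equation}
So $D(\fc(A))$ is the $(S_k)$-locus.
This locus contains the minimal primes, hence $\fc(A)\neq0$, and \ref{ax:locus} holds.

Let $A\to B$ be a flat map of complete local rings with $(S_k)$ fibers, not necessarily a local map.
The non-$(S_k)$-locus of $B$ is the preimage of that of $A$.
By going down, $\Sigma(B)$ is the set of generic points of the fibers above $\Sigma(A)$.
These fibers have no embedded points, as $k\geq1$, so $\Ass(B/\fc(A)B)=\Sigma(B)$.
If $Q\in\Sigma(B)$ lies above $\fp$, then Lemma \ref{lem:b}\ref{b:flat} gives
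\[
\fc(A)B_Q^\wedge=\fb(A_\fp^\wedge)B_Q^\wedge=\fb(B_Q^\wedge).
\]
By \eqref{eq:characterize} for $B$, we get $\fc(A)B=\fc(B)$.
This applies to the maps in \ref{ax:localize} by excellence, and to those in \ref{ax:flat} by Lemma \ref{lem:localization}.
\end{proof}

\section{Gorenstein- and lci-assignments}\label{sec:Gorlci}

Each of these two properties amounts to the freeness of a finite module, and freeness is detected by a familiar ideal.
For a finite module $M$ over a Noetherian ring $A$, the \emph{stable annihilator} $\fs(M)$ is the set of $a\in A$ such that $a\colon M\to M$ factors through a finite free module.

\begin{Lem}\label{lem:stable}
The ideal $\fs(M)$ commutes with flat base change, and $\fs(M\oplus A)=\fs(M)$.
The open set $D(\fs(M))$ is the locus where $M$ is free.
If $A\neq0$, then $\fs(M)\neq0$.
\end{Lem}
\begin{proof}
The ideal $\fs(M)$ is the annihilator of the cokernel of
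\[
\Hom_A(M,A)\otimes_AM\to\Hom_A(M,M),
\]
so it commutes with flat base change.
By definition it ignores free summands, and it is the unit ideal exactly when $M$ is projective.
For the last assertion we may localize at a minimal prime and assume $(A,\fm)$ is Artinian local.
Choose a surjection $L\to M$ from a finite free module, with kernel inside $\fm L$.
If $a$ is in the socle of $A$, then $a\colon L\to L$ kills this kernel, so $a\colon M\to M$ factors through $L$.
Thus $\fs(M)$ contains the socle.
\end{proof}

\begin{Discu}\label{discu:dualizing}
Over a local ring $(A,\fm,\kappa)$, a bounded complex $\omega$ with finite cohomology modules is dualizing if and only if $\RHom_A(\kappa,\omega)$ is a shift of $\kappa$.
Dualizing complexes are unique up to shift, localize, and exist when $A$ is complete \cite[Chapter V, \S\S2, 3, 10]{RD}.
When one exists, the finite module $E(A)=\bigoplus_iH^i(\omega)$ is therefore well defined up to isomorphism, and $E(A)_\fp\cong E(A_\fp)$.
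\end{Discu}

\begin{Thm}\label{thm:Gor}
The ideals $\fc(A)=\fs(E(A))$ form a Gorenstein-assignment.
\end{Thm}
\begin{proof}
Let $(A,\fm,\kappa)$ be any local ring with a dualizing complex $\omega$.
If $A$ is Gorenstein, then $E(A)\cong A$.
Conversely, if $E(A)$ is free, then $\omega$ is a direct sum of shifts of $A$.
There is just one summand because $\RHom_A(\omega,\omega)=A$, so $A$ is Gorenstein.
Applied to localizations, this and Lemma \ref{lem:stable} give \ref{ax:locus}.

Let $A\to B$ be a flat local map of local rings with Gorenstein closed fiber $F$, and let $\ell$ be the residue field of $B$.
Then
\[
\RHom_B(\ell,\omega\otimes_AB)=\RHom_F\bigl(\ell,\RHom_A(\kappa,\omega)\otimes_\kappa F\bigr)
\]
is a shift of $\RHom_F(\ell,F)$, hence of $\ell$.
So $\omega\otimes_AB$ is dualizing and $E(B)\cong E(A)\otimes_AB$.
This gives \ref{ax:flat}.
Applied to $A_\fp\to A_\fp^\wedge$, it gives \ref{ax:localize}.
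\end{proof}

\begin{Discu}\label{discu:Koszul}
Let $A$ be a complete local ring.
Choose a presentation $S\to A$ and a finite sequence $\uf$ generating its kernel.
The Koszul homology $H_1(\uf;S)$ is a finite $A$-module.
We recall why, up to finite free summands, it does not depend on the choices.

Appending to $\uf$ an element of $(\uf)$ has the same effect on the Koszul complex as appending $0$, so it adds a summand $A$ to $H_1$.
Two generating sequences can thus be compared through their concatenation.
This step works over any ring $S$.

Next, let $S'\to S$ be a surjection of complete regular local rings.
Its kernel is generated by a regular sequence $\ux$, so $H_1(\ux,\uf';S')\cong H_1(\uf;S)$ for any lift $\uf'$ of $\uf$.
Any two presentations $S_1,S_2$ of $A$ are dominated in this way by a third, namely by a presentation of the complete Noetherian local ring $S_1\times_AS_2$ (cf. \cite[19.3.2]{EGA}).
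\end{Discu}

\begin{Thm}\label{thm:lci}
The ideals $\fc(A)=\fs(H_1(\uf;S))$, where $H_1(\uf;S)$ is regarded as an $A$-module, form an lci-assignment.
\end{Thm}
\begin{proof}
They are well defined by Discussion \ref{discu:Koszul} and Lemma \ref{lem:stable}.
Write $H=H_1(\uf;S)$, and let $\fp$ be a prime of $A$, regarded also as a prime of $S$.

Gulliksen's theorem \cite[Proposition 1.4.9]{GL} states that a proper ideal of finite projective dimension in a local ring is generated by a regular sequence if its first Koszul homology is free over the quotient ring.
The converse follows from the comparison of generators above.
As $S_\fp$ is regular, $H_\fp=H_1(\uf;S_\fp)$ is therefore free exactly when $A_\fp$ is a complete intersection.
This gives \ref{ax:locus}.
The presentation $A_\fp^\wedge=S_\fp^\wedge/(\uf)$ has first Koszul homology $H\otimes_AA_\fp^\wedge$, which gives \ref{ax:localize}.

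For \ref{ax:flat}, let $A\to B$ have lci closed fiber $F$, and take $S\to T$ as in Discussion \ref{discu:Cohen}.
The kernel of $\overline T\to F$ is generated by a regular sequence.
Lift it to a sequence $\ug$ in the kernel of $T\to B$.
Then $\ug$ is $T$-regular and $T_1=T/(\ug)$ is flat over $S$ \cite[Corollary to Theorem 22.5]{Mat}.
The surjection $T_1/(\uf)\to B$ is bijective modulo $\fm_A$.
Since $B$ is flat over $A$, its kernel $N$ satisfies $N=\fm_AN$, so $N=0$.
Thus $B=T/(\ug,\uf)$, and
\[
H_1(\ug,\uf;T)\cong H_1(\uf;T_1)\cong H\otimes_ST_1\cong H\otimes_AB .
\]
Lemma \ref{lem:stable} now gives $\fc(B)=\fc(A)B$.
\end{proof}

\section{Proof of local lifting}\label{sec:lifting}

\begin{proof}[Proof of Theorem \ref{thm:B}\ref{B:fibers}]
The condition $(S_0)$ is vacuous.
For $(S_k)$ with $k\geq1$, Gorenstein, and lci, combine Corollary \ref{cor:lifting} with Theorems \ref{thm:Sk}, \ref{thm:Gor}, and \ref{thm:lci}.
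A ring is Cohen--Macaulay if and only if it is $(S_k)$ for all $k$, which settles the remaining case.
\end{proof}

That part \ref{B:quotient} follows from part \ref{B:fibers} is Lyu's observation \cite[\S13]{Lyu}, \cite[\S8]{LyuDual}.
We write out the deduction and claim no novelty for it.

\begin{Discu}\label{discu:Kawasaki}
A \emph{codimension function} on a Noetherian ring $R$ is a map $\delta\colon\Spec(R)\to\bZ$ with $\delta(\fq)=\delta(\fp)+1$ whenever $\fp\subset\fq$ and $\HT(\fq/\fp)=1$.
On a connected spectrum, any two differ by a constant.
Kawasaki's theorem \cite[Theorem 1.3]{Kawasaki} states that a Noetherian ring is a quotient of a Cohen--Macaulay ring if and only if
\begin{enumerate}[label=(K\arabic*)]
\item\label{K:fibers} it has Cohen--Macaulay formal fibers;
\item\label{K:open} every algebra of finite type over it has open Cohen--Macaulay locus;
\item\label{K:catenary} it is universally catenary and has a codimension function.
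\end{enumerate}
\end{Discu}

\begin{proof}[Proof of Theorem \ref{thm:B}\ref{B:quotient}]
The ring $R/I$ satisfies \ref{K:fibers}--\ref{K:catenary}, so $R$ satisfies \ref{K:fibers} by part \ref{B:fibers}.
If $B$ is of finite type over $R$, then $B\to B\otimes_RR^\wedge$ is faithfully flat with Cohen--Macaulay fibers and excellent target.
The Cohen--Macaulay locus of $B$ thus has open preimage, and is open \citestacks{02JY}.
This is \ref{K:open}.

For \ref{K:catenary}, let $\delta$ be a codimension function on $V(I)$, a set that contains $\Max(R)$.
Fix $\fp\in\Spec(R)$ and put $B=R/\fp$.
By Theorem \ref{thm:A}\ref{A:semilocal}, $B$ has a finite $(S_2)$-ification $C$.
For $\fn\in\Max(C)$, the ring $C_\fn^\wedge$ is $(S_2)$ and catenary, hence equidimensional \cite[5.10.9]{EGA}.
A local ring with equidimensional completion is universally catenary \cite[Theorem 31.6]{Mat}.
So $C$ is a catenary domain, and height is a codimension function on it.

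On $V(IC)$, the map $\fq\mapsto\delta(\fq\cap R)$ is also a codimension function, by the dimension formula for the universally catenary ring $R/I$.
Moreover $V(IC)$ is connected, because idempotents lift from $C/IC$ to the $I$-adically complete domain $C$.
Hence there is an integer $\varepsilon(\fp)$ with
\[
\HT(\fn)=\delta(\fn\cap R)-\varepsilon(\fp)\qquad\text{for all }\fn\in\Max(C).
\]

Let $\fm\supseteq\fp$ be a maximal ideal of $R$.
The map $B_\fm^\wedge\to\prod_{\fn\cap R=\fm}C_\fn^\wedge$ is finite and injective, so each minimal prime of the source lies below a minimal prime of the target.
It follows that $B_\fm^\wedge$ is equidimensional of dimension $\delta(\fm)-\varepsilon(\fp)$.
As $\fp$ and $\fm$ were arbitrary, $R$ is universally catenary.
Furthermore $\varepsilon(\fp)=\delta(\fm)-\HT(\fm/\fp)$ for every maximal $\fm\supseteq\fp$.
Since $R$ is catenary, this shows that $\varepsilon$ is a codimension function on $R$.
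\end{proof}

\end{document}
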